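\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\tree}{\operatorname{tree}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\Dmin}{D_{\min}}

\begin{document}
\title{Near-Linear Time Approximation Schemes for\\
Min-Sum Clustering in Doubling Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Min-Sum $k$-Clustering asks for a partition of $n$ points into $k$ clusters
that minimizes the total distance between points sharing a cluster. We give
the first polynomial-time approximation scheme for this problem in metrics of
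fixed doubling dimension $d$, with $k$ part of the input. It runs in time
$n(\log n)^{(1/\eps)^{O(d^2)}}$. Earlier schemes needed quasi-polynomial time,
even in the Euclidean plane.

The algorithm also applies to Balanced $k$-Median, and to the versions of both
problems with penalties or outliers. It violates neither the number of
clusters nor the number of outliers.
\end{abstract}

\section{Introduction}

A direct way to judge a clustering is to add up the distances between all pairs
of points that it puts together. Minimizing this sum over partitions into $k$
clusters is the \emph{Min-Sum $k$-Clustering} problem, which goes back to Sahni
and Gonzalez~\cite{SG}. Its center-based relative is \emph{Balanced
$k$-Median}, where a cluster pays its size times the sum of the distances to
its center. The two optima are within a factor $2$ of each other~\cite{GH}.

These problems are much less understood than $k$-Median and $k$-Means. In
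general metrics Min-Sum $k$-Clustering is APX-hard~\cite{GI}, and the best
published ratio is $O(\log n)$, due to Behsaz et al.~\cite{BFSS}, who improved
on Bartal, Charikar and Raz~\cite{BCR}.

The gap persists in low dimension. An approximation scheme for $k$-Median in
the plane has been known since 1998~\cite{ARR}. Cohen-Addad, Feldmann and
Saulpic~\cite{CFS} obtained near-linear time schemes for $k$-Median, $k$-Means
and Facility Location in all metrics of fixed doubling dimension. For Balanced
$k$-Median~\cite{BFSS} and Min-Sum $k$-Clustering~\cite{NRS}, the known schemes
in such metrics take quasi-polynomial time. Whether polynomial time is possible
has been open even in $\mathbb{R}^2$. See~\cite{KLRSZ} for a recent account of
the state of the art.

\subsection{Our Results}

We answer this question with an algorithm that runs in near-linear time.

\begin{theorem}\label{thm:main}
Let $0<\eps<1/3$. In metrics of doubling dimension $d$, Min-Sum $k$-Clustering
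and Balanced $k$-Median have randomized algorithms that run in time
$n(\log n)^{(1/\eps)^{O(d^2)}}$ and return a $(1+\eps)$-approximation with
probability at least $1-\eps$.
\end{theorem}

The bound does not depend on $k$. Since $q\log\log n\le q^2+(\log\log n)^2$, it
is at most $2^{(1/\eps)^{O(d^2)}}n^{1+o(1)}$. The schemes are therefore
efficient, with the same form of dependence on $\eps$ and $d$ as
in~\cite{CFS}. A doubly exponential dependence on $d$ is to be expected. Every
metric has $d\le\lceil\log n\rceil$, so by~\cite{GI} a scheme for Min-Sum
$k$-Clustering with running time $2^{2^{o(d)}}n^{O(1)}$ would solve NP-hard
problems in randomized time $2^{n^{o(1)}}$.

The proof never changes which points are clustered, and so it extends to noisy
inputs. In the \emph{prize-collecting} version, a point $v$ may be discarded
for a penalty $\pi_v$. In the version \emph{with outliers}, up to $z$ points
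may be discarded for free.

\begin{theorem}\label{thm:ext}
Theorem~\ref{thm:main} holds for the prize-collecting versions of both
problems. It also holds for the versions with outliers, with at most $k$
clusters and at most $z$ outliers, if the running time is multiplied by
$(z+1)^2$.
\end{theorem}

Our argument uses that the objectives are linear in the distances. It does not
cover squared distances, which we leave open.

\subsection{Techniques}

\subsubsection{Previous Techniques}

\paragraph{Portals and the logarithmic loss}
The method of Arora~\cite{Arora}, carried over to doubling metrics by
Talwar~\cite{Talwar}, cuts the space recursively at random. A dynamic program
then sees each part only through a net of \emph{portals}. A connection of
length $\ell$ is cut at scale $D$ with probability about $\ell/D$, and with
portals at spacing $\rho D$ it then suffers an error of $\rho D$. Every scale
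thus contributes $\rho\ell$ in expectation. With $\log n$ scales one needs
$\rho\approx\eps/\log n$, and the running time becomes quasi-polynomial.

\paragraph{Repairs from a known solution}
To make $\rho$ constant, \cite{CFS} builds on the notion of badly cut points
from~\cite{CA}. Connections that are cut far above their own scale are repaired
by opening centers of a precomputed solution. This step has no obvious analogue
here. A point pays roughly its distance to a cluster \emph{times the size of
that cluster}. To make a nearby cluster affordable we may have to evict most of
its points, which need affordable clusters of their own, and so on.

\subsubsection{Our Contributions}

\paragraph{Repairs inside the optimum}
We open nothing, and use no precomputed solution. A point that is cut from its
optimal center moves to another optimal cluster, which has a similar size, is
fairly close, and has its center on the point's side of the cut. Suppose that
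$\ell=2^{-j}D$. We allow a move of length $2^{-j/(4d)}D$. This is far more than
$\ell$, but its expected cost is only about $2^{-j/(4d)}\ell$, which is summable
over the scales. Allowing such long moves leaves few neighborhoods to consider.
In each of them, the repair fails only if the cut passes through the fringe of
the set of centers. We deduce that a random cut is \emph{bad}, meaning that
repairs of such connections fail \emph{anywhere} along it, with probability
$O(2^{-j/4})$ for fixed $d$.

\paragraph{Two radii for every cut}
Bad cuts can still be too expensive in expectation. We therefore draw two radii
for every ball and let the dynamic program choose. Suppose the better one is
chosen. A point is then hurt only if one radius cuts its connection \emph{and}
the other is bad too. This has probability $O(2^{-j/4}\ell/D)$, and the
logarithmic loss disappears. The choices at higher scales seldom affect a small
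part, so the number of parts to consider remains near-linear.

\paragraph{Few clusters per part}
Our objectives are quadratic, so the dynamic program has to remember each
cluster that it has started and not finished. There can be very many. We show
that the far-away members of clusters can be regrouped, at negligible cost, so
that each portal carries at most one unfinished cluster.

\subsection{Related work}

\paragraph{On min-sum clustering}
For fixed $k$ in general metrics, there is a $2$-approximation~\cite{GH} and an
approximation scheme~\cite{FKKR}. Karthik et al.~\cite{KLRSZ} recently reduced
the time of the latter to $n^{1+o(1)}$ times a doubly exponential function of
$k$. Hassin and Or~\cite{HO} studied penalties for fixed $k$. For arbitrary
$k$, Banerjee, Ostrovsky and Rabani~\cite{BOR} obtain a constant factor by
discarding an extra $\eps$ fraction of the points. The work closest to ours is
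the quasi-polynomial scheme of Naderi, Rezapour and Salavatipour~\cite{NRS},
which routes the pairs of a cluster through a few hubs. Our portals play a
similar role. Treating the core of a cluster separately from its far-away
points is standard~\cite{FKKR}.

\paragraph{On low-dimensional metrics}
The results of~\cite{CFS} have since been sharpened in Euclidean
space~\cite{CKSS} and extended to partially doubling metrics~\cite{DHPSY}.
Decompositions that adapt to the solution appear in Kolliopoulos and
Rao~\cite{KR}. The idea of letting a dynamic program choose among several
random radii is due to Bartal, Gottlieb and Krauthgamer~\cite{BGK}, who use
logarithmically many for the Traveling Salesperson Problem. Rounding counts
geometrically is a common device (see, e.g., \cite{DM}). We take
from~\cite{CFS} the idea of indexing the table by cost and storing the number
of clusters.

\section{Preliminaries}\label{sec:prelim}

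\subsection{Definitions}

Let $(V,\dist)$ be a metric on $n\ge4$ points, and let $k<n$. Distance queries,
arithmetic and uniform sampling take constant time. Logarithms are in base $2$,
and $\beta(v,r)$ is the closed ball of radius $r$ around $v$. The metric has
doubling dimension at most $d\ge 1$: every ball is covered by $2^d$ balls of
half its radius. An \emph{$x$-net} of a set is a maximal subset whose pairwise
distances exceed $x$. Repeated halving gives the following standard fact.

\begin{lemma}\label{lem:pack}
For $0<x\le D$, a set of diameter at most $D$ can be partitioned into at most
$(4D/x)^d$ sets of diameter at most $x$. Hence it contains at most $(4D/x)^d$
points whose pairwise distances exceed $x$.
\end{lemma}

We treat the two problems together. A \emph{solution} $\calS$ is a partition of
$V$ into at most $k$ clusters, with a center $c_C\in V$ for each cluster $C$.
Centers need not be distinct or belong to their clusters. Its cost is
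\[
\cost(\calS)=\frac12\sum_{C\in\calS}\ \sum_{(u,v)\in C\times C}\delta(u,v;c_C).
\]
For Min-Sum $k$-Clustering, $\delta(u,v;c)=\dist(u,v)$, and the centers are
only a bookkeeping device. For Balanced $k$-Median,
$\delta(u,v;c)=\dist(u,c)+\dist(v,c)$, so that $C$ pays
$|C|\sum_{v\in C}\dist(v,c_C)$. In both cases
\begin{equation}\label{eq:delta}
\dist(v,c)-\dist(u,c)\le\delta(u,v;c)\le\dist(v,c)+\dist(u,c).
\end{equation}
Moreover, $\delta$ changes by at most $4x$ when each argument moves by at most
$x$.

Fix an optimal solution, of cost $\opt$. For Min-Sum $k$-Clustering, take as
$c_C$ a point of $C$ with the least total distance to $C$. For a point $v$ in
the optimal cluster $C$, write
\[
c_v=c_C,\qquad s_v=|C|,\qquad
r_v=\frac1{|C|}\sum_{u\in C}\dist(u,c_C),\qquad
\ell_v=\dist(v,c_v)+r_v .
\]

\begin{lemma}\label{lem:opt}
We have $\sum_v s_v\ell_v\le4\,\opt$, and
$s_v\ell_v\le4s_u(\dist(v,c_u)+r_u)$ for all $u,v\in V$.
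\end{lemma}
\begin{proof}
The points of a cluster $C\ni v$ contribute $2|C|^2r_v$ to the sum, and $C$
costs at least $|C|^2r_v/2$. This gives the first claim. The second is clear
when $u\in C$. Otherwise we use that moving $v$ to the cluster of $u$ cannot
lower the cost.

For Min-Sum $k$-Clustering, removing $v$ saves $\sum_{w\in C}\dist(v,w)$. This
is at least $s_vr_v$, by the choice of center, and at least
$s_v(\dist(v,c_v)-r_v)$. Hence it is at least $s_v\ell_v/3$. Inserting $v$ costs
at most $s_u(\dist(v,c_u)+r_u)$.

For Balanced $k$-Median, removing $v$ saves $s_vr_v+(s_v-1)\dist(v,c_v)$. This
is at least $s_v\ell_v/2$, because $s_vr_v\ge\dist(v,c_v)$. Inserting $v$ costs
$s_ur_u+(s_u+1)\dist(v,c_u)\le2s_u(\dist(v,c_u)+r_u)$.
\end{proof}

\subsection{Preprocessing}

The next lemma limits the number of scales. It is proved in
Appendix~\ref{app}.

\begin{lemma}\label{lem:pre}
In expected time $2^{O(d)}n\log n$ one can compute a number $L$ with
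$L\le\opt\le3n^3L$, and a partition of $V$ into \emph{components} of diameter
at most $6n^4L$, such that each optimal cluster lies in one component together
with its center.
\end{lemma}

\subsection{Decomposition of Metric Spaces}

Set $\Delta_i=2^{-i}\cdot6n^4L$, $\Dmin=\eps L/n^2$, $m=40^d$ and
$\theta=2^{-1/m}$. The following construction is made in each component
separately.

For every level $i\ge0$, fix an ordered $\Delta_i/8$-net $N_i$. Every pair
$(i,y)$ with $y\in N_i$ draws \emph{two} radii, uniformly in
$[\Delta_i/8,\Delta_i/4]$. All draws are independent.

A \emph{part} consists of a level $i$, a nonempty set $R$ of diameter at most
$\Delta_i$, and a list of points of $N_i$ whose balls of radius $\Delta_i/8$
cover $R$. We denote it by $R$ as well. A part is \emph{fresh} if its list
holds all points of $N_i$ within distance $\Delta_i/8$ of $R$, in order. There
are at most $m$ such points, by Lemma~\ref{lem:pack}. A part with a list of
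length $q$ has \emph{scale} $D_R=2^{q/m}\Delta_i$. The \emph{root} is the whole
component, as a fresh part of level $0$.

A part with $D_R\le\Dmin$ is a \emph{leaf}. For any other part, the first point
$y$ of the list is its \emph{pivot}. Cutting $R$ with a radius $t$ drawn by
$(i,y)$ gives two children, and an empty child is dropped:
\begin{itemize}
\item $R\cap\beta(y,t)$, as a fresh part of level $i+1$;
\item $R\setminus\beta(y,t)$, at level $i$, with $y$ removed from the list.
\end{itemize}
A \emph{decomposition} is the forest obtained by starting from the roots and
choosing one of the two radii at every non-leaf part reached. A part is a
\emph{candidate} if it occurs in some decomposition.

The diameter of $R$ is at most $D_R$, and its radii are drawn from an interval
of length at least $D_R/16$. Its children have scale at most $\theta D_R$. So a
root-to-leaf path has at most $H=O(m\log(n/\eps))$ parts, where we take
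$H\ge\lceil\log n\rceil$. The following bound is also proved in
Appendix~\ref{app}.

\begin{lemma}\label{lem:size}
The expected value of $\sum_R|R|$, over all candidate parts, is
$2^{2^{O(d)}}n\log(n/\eps)$. The candidates and their children can be listed in
expected time $2^{2^{O(d)}}n\log^2(n/\eps)$.
\end{lemma}

Given a decomposition and two points of the same component, let $T(u,v)$ be the
scale of the lowest part containing both. Thus $T(u,v)\ge\dist(u,v)$, and
$0<T(v,v)\le\Dmin$.

A rule for choosing radii is \emph{local} if the choice at $R$ depends only on
$R$ and on its two radii. The \emph{history} of a part consists of the radii
examined at its proper ancestors. No pair $(i,y)$ is used twice on a
root-to-leaf path. Hence, under a local rule and conditioned on its history,
the two radii of a part are independent and uniform.

\begin{lemma}\label{lem:scaling}
Fix a local rule, and condition on the history of a part $R$ that contains $u$
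and $v$.
\begin{enumerate}
\item[(a)] The cut of $R$ separates $u$ from $v$ with probability at most
$32\dist(u,v)/D_R$.
\item[(b)] If $x>0$ and $\dist(u,v)\le x\le D$, then
$\E\big[T(u,v)\mathbf 1_{T(u,v)\le D}\big]\le\Dmin+32mx\,(2+\log(D/x))$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $x'=\dist(u,v)$. Each of the two radii separates $u$ from $v$ with
probability at most $16x'/D_R$, which gives (a). For (b), we may assume $x'>0$.
Ending in a common leaf contributes at most $\Dmin$. At most $1+m\log(D/x')$
parts on a path have scale in $[x',D]$, and by (a) each contributes at most
$32x'$. Finally, $x(2+\log(D/x))$ is increasing on $(0,D]$.
\end{proof}

\subsection{Formal Definition of Badly Cut Points}\label{sec:bad}

The notions of this section depend on the optimal solution. They are used only
in the analysis. For a non-leaf part $R$ and an integer $j\ge1$, let
\[
V_j(R)=\{v\in V:\ c_v\in R\ \text{ and }\ 2^{-j-1}D_R<\ell_v\le2^{-j}D_R\}.
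\]
We say that these points have \emph{index} $j$ at $R$. Since scales shrink by a
factor $\theta$ or more at each step,
\begin{equation}\label{eq:index}
\text{in a decomposition, a given point has a given index at no more than $m$
parts.}
\end{equation}

For $u,v\in V_j(R)$, Lemma~\ref{lem:opt} gives
$s_v\ell_v\le4s_u(\ell_v+D_R+\ell_u)\le12s_uD_R$. Hence
$s_v\le24\cdot2^js_u$, and $\lfloor\log s_v\rfloor$ takes at most $j+6$ values
on $V_j(R)$.

Let $a=1/(4d)$, and fix a partition of $R$ into at most $4^d2^{j/4}$ sets of
diameter at most $2^{-aj}D_R$. Group the points $v\in V_j(R)$ by the value
$\lfloor\log s_v\rfloor$ and by the set that contains $c_v$. We call the groups
\emph{types}. There are at most $(j+6)4^d2^{j/4}$ types of index $j$.

Let $y$ be the pivot of $R$, and let $W$ be a type of index $j$. For a radius
$t$, define
\begin{gather*}
n_{\rm in}(t)=|\{u\in W:\dist(y,c_u)\le t\}|,\qquad
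n_{\rm out}(t)=|W|-n_{\rm in}(t),\\
g(t)=|\{u\in W:|\dist(y,c_u)-t|\le2^{-j}D_R\}|.
\end{gather*}
Every point of $W$ that $\beta(y,t)$ separates from its center is counted in
$g(t)$.

\begin{definition}
The radius $t$ is \emph{sparse} for $W$ if $g(t)\le4^{-j}|W|$. If it is not
sparse, it is \emph{balanced} for $W$ when
$g(t)\le2^{-j/4}\min(n_{\rm in}(t),n_{\rm out}(t))$, and \emph{bad} for $W$
otherwise. Let $J_R(t)$ be the largest index of a type for which $t$ is bad, or
$0$ if there is none.
\end{definition}

\begin{lemma}\label{lem:rare}
For a random radius $t$ of $R$ and every $j\ge1$,
$\Pr[J_R(t)\ge j]\le2^{O(d)}2^{-j/4}$.
\end{lemma}
\begin{proof}
Fix a type $W$ of index $j$, and let $h=2^{-j}D_R$. Let $X$ be the set of bad
radii with $g(t)>2^{-j/4}n_{\rm in}(t)$. Take $t_1<\dots<t_q$ in $X$ with
consecutive gaps larger than $2h$, and let
\[
F_i=|\{u\in W:\dist(y,c_u)<t_i-h\}|\le n_{\rm in}(t_i).
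\]
Then $F_{i+1}\ge F_i+g(t_i)$. This gives $F_2>4^{-j}|W|$ and
$F_{i+1}\ge(1+2^{-j/4})F_i$. As $F_q\le|W|$, we get $q\le2+2j2^{j/4}$.

Every element of $X$ is within $2h$ of a term of a longest such sequence, so
$X$ has measure $O(j2^{j/4}h)$. The bad radii with
$g(t)>2^{-j/4}n_{\rm out}(t)$ are handled symmetrically. Thus $t$ is bad for
$W$ with probability $O(j2^{-3j/4})$. A union bound over all types of index at
least $j$ gives $2^{O(d)}\sum_{i\ge j}i^22^{-i/2}\le2^{O(d)}2^{-j/4}$.
\end{proof}

From now on, $\mathcal D$ is the decomposition given by the following local
rule: \emph{choose the radius with the smaller value of $J_R$}, and the first
one in case of a tie. A point $v\in R\cap V_j(R)$ is \emph{badly cut} at $R$ if
the chosen radius separates $v$ from $c_v$ and is bad for the type of $v$.

\begin{lemma}\label{lem:badlycut}
Conditioned on the history of $R$, a point $v\in R\cap V_j(R)$ is badly cut at
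$R$ with probability at most $2^{O(d)}2^{-j/4}\ell_v/D_R$.
\end{lemma}
\begin{proof}
If $v$ is badly cut, the chosen radius has $J_R\ge j$, and by the rule so does
the other one. Hence one radius separates $v$ from $c_v$, and the other has
$J_R\ge j$. For each of the two orderings these events are independent. The
first has probability at most $16\ell_v/D_R$, and Lemma~\ref{lem:rare} bounds
the second.
\end{proof}

\section{A Near-Linear Time Approximation Scheme}\label{sec:scheme}

We first modify the optimum so that it fits $\mathcal D$. We then modify it
again, so that only a bounded number of clusters matter at each part. Finally,
we search for solutions of this form by dynamic programming. In all solutions
below, every cluster lies in one component together with its center.

\subsection{A Solution with Small Tree Cost}

The \emph{tree cost} of a solution is
$\tree(\calS)=\sum_{C\in\calS}|C|\sum_{v\in C}T(v,c_C)$. All later errors will
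be small multiples of it. The point of the next lemma is that $K$ does not
depend on $n$.

\begin{lemma}[Structural lemma]\label{lem:struct}
There is a random solution $\calS$, depending on $\mathcal D$, such that
$\E[\cost(\calS)]\le(1+\eps)\opt$ and $\E[\tree(\calS)]\le K\cdot\opt$, where
$1\le K\le2^{O(d)}\log(1/\eps)$.
\end{lemma}
\begin{proof}
Choose $j_0=O(d^2+d\log(1/\eps))$ such that
\begin{equation}\label{eq:j0}
1280\,m\sum_{j\ge j_0}2^{-aj}\le\eps .
\end{equation}
A point $v$ is separated from $c_v$ by the cut of at most one part $R$. We say
that $v$ \emph{moves at $R$} if it has index at least $j_0$ there and the chosen
radius is balanced for its type $W$. In that case $v$ picks a uniformly random
$u\in W$ among those for which $c_u$ lies in the same child of $R$ as $v$. Such
points exist, because $g(t)\ge1$ and the radius is balanced. Then $v$ joins the
optimal cluster of $u$, whether or not $u$ itself stays there. All centers are
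kept, and all other points stay. Clusters that become empty are dropped.

\medskip\noindent\emph{Sizes.}
Fix all radii. At most $g(t)$ points of a type $W$ of index $j$ move at $R$, so
each $u\in W$ is picked there at most $2^{-j/4}$ times in expectation. By
\eqref{eq:index} and \eqref{eq:j0}, each point is picked at most once in
expectation overall. An optimal cluster $C$ therefore receives at most $|C|$
points in expectation.

These probabilities form a fractional assignment of the moving points to
clusters, with integer capacities $|C|$. By integrality of bipartite matchings,
it is a convex combination of integral assignments that respect the capacities.
We draw the moves from this combination. Each point keeps the distribution
described above, and \emph{no cluster more than doubles in size}.

\medskip\noindent\emph{Cost.}
Pairs of points that stay cost at most $\opt$ in total. By \eqref{eq:delta},
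all other pairs are paid for if each moving point $v$ pays
$2s_u\dist(v,c_u)+s_ur_u$, where $u$ is the point it picked. Since $u$ and $v$
have the same type,
\begin{equation}\label{eq:move}
s_u\le2s_v,\qquad r_u\le2^{-j}D_R,\qquad \dist(v,c_u)\le2\cdot2^{-aj}D_R .
\end{equation}
So $v$ pays at most $10s_v2^{-aj}D_R$. Given the history of $R$, it moves at
$R$ with probability at most $32\ell_v/D_R$. Summing along the path of $c_v$
with \eqref{eq:index}, its expected payment is at most
$320\,m\,s_v\ell_v\sum_{j\ge j_0}2^{-aj}$. By Lemma~\ref{lem:opt} and
\eqref{eq:j0}, the total is at most $\eps\,\opt$.

\medskip\noindent\emph{Tree cost.}
Let $\tau_v$ be the value of $T$ between $v$ and its new center. The new
cluster of $v$ has size at most $4s_v$, so $\tree(\calS)\le4\sum_vs_v\tau_v$.
We split this sum into four cases. In the last three, $v$ is separated from
$c_v$ at a part $R$ where it has index $j\ge j_0$.
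\begin{enumerate}
\item \emph{The point $v$ is never separated from $c_v$, or is separated at a
scale below $2^{j_0}\ell_v$.} By Lemma~\ref{lem:scaling}(b), this case
contributes at most $2\Dmin+32m(2+j_0)\ell_v$ to $\E[\tau_v]$.

\item \emph{The radius is balanced.} Then $v$ and its new center lie in the
same child of $R$. The set of points $u$ that $v$ may pick is determined by the
history of that child. Apply Lemma~\ref{lem:scaling}(b) to $v$ and each such
$c_u$, with $D=D_R$ and $x=2^{1-aj}D_R\le D_R$, as \eqref{eq:move} permits. The
conditional expectation of $\tau_v$ is at most $\Dmin+O(mj2^{-aj})D_R$. The move
has probability at most $32\ell_v/D_R$. By \eqref{eq:index}, this case
contributes at most
$\Dmin+O(m^2)\ell_v\sum_jj2^{-aj}=\Dmin+2^{O(d)}\ell_v$ to $\E[\tau_v]$.

\item \emph{The radius is bad.} Then $\tau_v=D_R$. By Lemma~\ref{lem:badlycut}
and \eqref{eq:index}, this case contributes at most $2^{O(d)}\ell_v$ to
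$\E[\tau_v]$.

\item \emph{The radius is sparse.} Here we count a whole type $W$ at once. At
most $4^{-j}|W|$ of its points are separated at $R$. Each of them has
$s_v\tau_v=s_vD_R\le2^{j+2}s_u\ell_u$ for every $u\in W$. Together they
contribute at most $4\cdot2^{-j}\sum_{u\in W}s_u\ell_u$ to $\sum_vs_v\tau_v$.
By \eqref{eq:index}, the total over all parts and types is at most
$4m\sum_us_u\ell_u$.
\end{enumerate}
The bound follows from $\sum_vs_v\ell_v\le4\,\opt$ and
$\sum_vs_v\Dmin\le\eps\,\opt$.
\end{proof}

\subsection{Portal Respecting Solution}

Let $\eta=\eps/K$ and $\rho=\eta^2$. The \emph{portals} $\calP_R$ of a part $R$
are a $(1-\theta)\rho D_R$-net of $R$. As $1-\theta\ge1/(2m)$, their number is
at most
\[
b=\lceil(8m/\rho)^d\rceil=(1/\eps)^{O(d^2)}.
\]
We map each point $v\in R$ to a portal $p_R(v)$, from the bottom up. At a leaf
it is the portal nearest to $v$. Otherwise it is the portal nearest to
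$p_{R'}(v)$, where $R'$ is the child containing $v$. Ties are broken in a fixed
order. By induction, $\dist(v,p_R(v))\le\rho D_R$. Points that share a portal
at $R$ also share one at every ancestor of $R$.

A \emph{portal respecting solution} is a solution together with an \emph{entry
part} $R(v)$ of the decomposition for each point $v$. This part must contain
$v$ and the center of its cluster. It is the place where the dynamic program
will add $v$ to that cluster. Let
\[
\chi_R(p,p';p_0)=\delta(p,p';p_0)+4\rho D_R .
\]
The \emph{portal cost} is defined like the cost, with $\delta(u,v;c)$ replaced
by $\chi_R(p_R(u),p_R(v);p_R(c))$, where $R$ is the higher of $R(u)$ and
$R(v)$. We have
\begin{equation}\label{eq:portal}
\delta(u,v;c)\le\chi_R(p_R(u),p_R(v);p_R(c))\le\delta(u,v;c)+8\rho D_R .
\end{equation}
A cluster is \emph{born} at its lowest entry part. It is \emph{open} at $R$ if
it is born at or below $R$ and one of its points enters strictly above $R$.

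\begin{lemma}\label{lem:open}
For every solution $\calS$ there is a portal respecting solution, of portal
cost at most $\cost(\calS)+71\eta\tree(\calS)$, in which at most $b$ clusters
are open at each part.
\end{lemma}
\begin{proof}
Throughout, $C$ and $|C|$ refer to a cluster as it is in $\calS$. For
$v\in C$, let $R_v$ be the lowest part containing $v$ and $c_C$, let $T_v$ be
its scale, and let $w_v=|C|T_v$. Thus $\sum_vw_v=\tree(\calS)$.

Let $\bar T_C$ be the average of $T_v$ over $C$. Call $v$ \emph{remote} if
$T_v>\bar T_C/\eta$. Fewer than $\eta|C|$ points of $C$ are remote. The
\emph{base} of $C$ is the highest part that contains $c_C$ and has scale at
most $\bar T_C/\eta$. It exists, because the leaf of $c_C$ qualifies, and it
contains every non-remote point of $C$.

\medskip\noindent\emph{Construction.}
Fix an order of the clusters by nondecreasing size. We will \emph{place} some
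remote points in clusters, and a cluster $C$ is \emph{full} once
$\lfloor\eta|C|\rfloor$ points have been placed in it. Consider the remote
points $v$ by nonincreasing $T_v$, and let $C$ be the cluster of $v$. If $C$ is
full, $v$ stays in $C$ and is not placed. Otherwise, place $v$ in the first
cluster $C'$ that is not full and satisfies
\begin{equation}\label{eq:eligible}
c_{C'}\in R_v,\qquad p_{R_v}(c_{C'})=p_{R_v}(c_C),\qquad
\bar T_{C'}<\eta T_v .
\end{equation}
The cluster $C$ itself qualifies, so $C'$ exists and $|C'|\le|C|$. A placed
point $v$ enters at $R_v$.

All unplaced points of a cluster $C$ enter at its \emph{home}. If $C$ became
full through the placement of a point $v$, its home is $R_v$, which is above
its base. Otherwise its home is its base. The home contains all unplaced points
of $C$: a remote point $u$ that stays was considered after $v$, so $R_u$ is at
or below $R_v$. Placed points enter at or above the home. So each cluster is
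born at its home.

\medskip\noindent\emph{Open clusters.}
Suppose that $C_1$ precedes $C_2$, that both are open at $R$, and that their
centers share a portal at $R$. Some point $v$ was placed in $C_2$ with $R_v$
strictly above $R$. The base of $C_1$ is at or below $R$, so $C_1$ also
satisfies \eqref{eq:eligible} for $v$. Hence $C_1$ was already full. It was not
full from the start, since it is open and so has a placed point. It therefore
became full through a point considered before $v$, and its home has scale at
least $T_v>D_R$. This contradicts that $C_1$ is open at $R$. Each portal thus
accounts for at most one open cluster.

\medskip\noindent\emph{Cost.}
Pairs of unplaced points cost the same as before. Let $v\in C$ be placed in
$C'$. By \eqref{eq:delta}, its old pairs with the non-remote points of $C$ cost
at least
\[
(1-\eta)|C|\dist(v,c_C)-|C|\bar T_C\ \ge\ |C|\dist(v,c_C)-2\eta w_v .
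\]
By \eqref{eq:delta} and \eqref{eq:eligible}, its new pairs with the unplaced
points of $C'$ cost at most
\[
|C'|\big(\dist(v,c_{C'})+\bar T_{C'}\big)\ \le\
|C|\dist(v,c_C)+(2\rho+\eta)w_v .
\]
The points placed in $C'$ no earlier than $v$, including $v$ itself, lie in
$R_v$ and number at most $\eta|C'|$. Their pairs with $v$ cost at most
$2\eta w_v$. In total, the cost grows by at most $7\eta\tree(\calS)$.

\medskip\noindent\emph{Portal cost.}
No cluster more than doubles. So by \eqref{eq:portal}, the portal cost exceeds
the cost by at most $16\rho\sum_C|C|\sum_vD_{R(v)}$, where $v$ ranges over the
new members of $C$. We bound the double sum in three pieces.
\begin{itemize}
\item A placed point $v$ contributes at most $w_v$.
\item If the home of $C$ is its base, its unplaced points contribute at most
$|C|^2\bar T_C/\eta=\sum_{v\in C}w_v/\eta$.
\item Otherwise, let $D$ be the scale of its home. At least $\eta|C|/2$ points
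were placed in $C$, each with $w_v\ge|C|D$. The unplaced points contribute at
most $|C|^2D$, which is at most $2/\eta$ times the sum of these $w_v$.
\end{itemize}
The double sum is thus at most $4\tree(\calS)/\eta$, and the excess is at most
$64\eta\tree(\calS)$.
\end{proof}

\begin{lemma}\label{lem:born}
At an extra portal cost of $3\eps\,\opt$, we may also assume that at most
$2b^2$ clusters are born at each part.
\end{lemma}
\begin{proof}
A cluster born at $R$ is either open at $R$ or \emph{confined} to $R$, meaning
that all its points enter at $R$. We change only confined clusters, which are
open nowhere, and we proceed from the top down.

Let $R$ be a non-leaf part. Sort its points into at most $2b$ classes, by their
child and their portal at $R$. Suppose that two clusters confined to $R$ both
meet classes $A$ and $A'$. Exchange $x$ points of class $A$ in the first for
$x$ points of class $A'$ in the second, where negative $x$ means the opposite
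exchange. The portal cost is a polynomial of degree at most two in $x$. For
Balanced $k$-Median the coefficient of $x^2$ is $0$. For Min-Sum $k$-Clustering
it is $-2$ times the distance between the portals of $A$ and $A'$. By
concavity, one of the two extreme exchanges does not increase the portal cost.
It removes a class from one cluster and adds a class to neither.

After repeating this as long as possible, at most $\binom{2b}2$ clusters
confined to $R$ meet two or more classes. Every other one lies within one
class, and so within one child $R'$. We recenter it at one of its points and
confine it to $R'$. Its portals at $R'$ are within $2(1-\theta)\rho D_R$ of
each other. Each new value of $\chi$ is therefore at most
$4(1-\theta)\rho D_R+4\rho\theta D_R=4\rho D_R$, which is at most the old one.
Now at most $b+\binom{2b}2=2b^2$ clusters are born at $R$.

At a leaf, merge all confined clusters into one, keeping one of their centers.
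There $\chi\le6\Dmin$, so this costs at most $3n^2\Dmin\le3\eps\,\opt$ over all
leaves.
\end{proof}

\subsection{The Algorithm}\label{sec:alg}

The algorithm runs the preprocessing, draws the radii, and lists the candidate
parts with their portals. It does not know $\mathcal D$, so its dynamic program
tries both radii at every candidate part.

\paragraph{Dynamic programming.}
Let $\xi=\eps/(100b^2H^2)$. Let $\Gamma$ consist of $0$ and the integers
$\lfloor(1+\xi)^i\rfloor\le4n$ for $i\ge 0$. Rounding an integer $x\le2n$ up to
$\Gamma$ multiplies it by at most $1+\xi$. All vectors below are indexed by
portals, and their entries are upper bounds on numbers of points.

A \emph{record} $(p_0,e)$ describes a cluster by the portal $p_0$ of its center
and a vector $e$ for its current points. A \emph{configuration} of $R$ consists
of at most $b$ records and a vector $f$ for the points still waiting for a
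cluster, with all entries in $\Gamma$. A \emph{transition} at $R$ consists of
the following steps.
\begin{enumerate}
\item If $R$ is a leaf, let $F$ count its points at each portal, rounded up to
$\Gamma$. Otherwise choose a radius, and a configuration for each resulting
child. Send every portal of a child to its nearest portal of $R$, adding up
entries that meet. This gives a total waiting vector $F$ and at most $2b$
records.
\item Create at most $2b^2$ new records $(p_0,0)$.
\item Choose a vector $x\in\Gamma^{\calP_R}$ for each record, for the points
that enter it now. Choose $f\in\Gamma^{\calP_R}$ with $f+\sum x\ge F$.
\item Keep at most $b$ records, each with $e$ replaced by $e+x$ rounded up to
$\Gamma$. Together with $f$, they form the resulting configuration. Transitions
that leave the range of $\Gamma$ are ignored.
\end{enumerate}
The \emph{price} of the transition is the sum, over all records in Step 3, of
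\[
\sum_{p,p'\in\calP_R}\Big(e_px_{p'}+\tfrac12x_px_{p'}\Big)\chi_R(p,p';p_0).
\]
A \emph{run} is a consistent choice of transitions along a decomposition, which
ends at each root with $f=0$ and no records. Its price is the sum of their
prices.

\emph{Budgets} are the numbers $\frac{\eps L}{nH}(1+\eps/H)^i\le30n^3L$ for
$i\ge0$. The table has an entry for each candidate part, configuration and
budget. The entry is the least number of records created at or below the part.
The minimum is over all transitions that lead to the configuration, and all
budgets for the children whose sum, plus the price, fits in the given budget.
The components are then combined in the same way along a balanced binary tree,
by adding budgets and numbers of records. We output the run with the smallest
final budget that creates at most $k$ records, if there is one.

\paragraph{Analysis -- Proof of Theorem~\ref{thm:main}.}
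The next two lemmas relate runs and solutions in both directions.

\begin{lemma}\label{lem:sound}
A run that creates at most $k$ records gives a solution whose cost is at most
the price of the run.
\end{lemma}
\begin{proof}
Replay the run from the bottom up with the actual points. A new record starts a
cluster centered at the point $p_0$. At each portal $p$, give each record in
turn $x_p$ waiting points, or as many as remain. By induction and Step 3, the
actual counts never exceed the stored ones. In particular, no point is left
waiting at a root. Every point and every center is within $\rho D_R$ of the
portal that represents it at $R$. So, as in \eqref{eq:portal}, the price covers
each pair at the moment it is formed.
\end{proof}

\begin{lemma}\label{lem:complete}
Consider a portal respecting solution in which, at each part, at most $b$
clusters are open and at most $2b^2$ are born. Then some run creates at most
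$k$ records and has price at most $(1+\eps)^2$ times its portal cost.
\end{lemma}
\begin{proof}
Create a record where a cluster is born, and keep it while the cluster is open.
With exact counts, the price would equal the portal cost. We show that all
stored counts can be chosen between $1$ and $1+\eps$ times the exact ones. This
suffices, since prices are quadratic forms with nonnegative coefficients.

Let $\gamma_0=\xi$ and $\gamma_h=(1+1/H)\gamma_{h-1}+2\xi$, so that
$\gamma_h\le7H\xi$ for $h\le H$. Give leaves height $1$. We maintain that, at a
part of height $h$, the vector $f$ is between $1$ and $1+\gamma_h$ times the
exact one.

Fix a portal $p$ of such a part. Let $A$ and $A'$ be the exact numbers of points
waiting at $p$ before and after the transition. Then $F_p=A+E$ for an integer
$0\le E\le\gamma_{h-1}A$. Start from the exact values of $f_p$ and of all
$x_p$, and add $E$ to one of them as follows.
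\begin{itemize}
\item If $A\le(1+1/H)A'$, add $E$ to $f_p$. Its relative excess is then at most
$(1+1/H)\gamma_{h-1}$.
\item Otherwise, more than $A/(2H)$ points enter at $p$, among at most $4b^2$
records. Add $E$ to the largest $x_p$. Its relative excess is then at most
$8b^2H\cdot7H\xi=0.56\eps$.
\end{itemize}
Now round all these values up to $\Gamma$. The inequality of Step 3 holds, and
so does the bound on $f$. An entry of a record is a sum of entries of vectors
$x$, each subject to at most $H+1$ roundings in all. So every count exceeds the
exact one by a factor of at most $(1+0.56\eps)(1+\xi)^{H+1}\le1+\eps$.
\end{proof}

We can now bound the approximation ratio. We may assume that $\eps$ is below a
small constant. For the solution $\calS$ of Lemma~\ref{lem:struct}, the random
variable $\cost(\calS)-\opt+71\eta\tree(\calS)$ is nonnegative and has mean at
most $72\eps\,\opt$. With probability at least $1-\sqrt\eps$, it is at most
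$72\sqrt\eps\,\opt$. In that case Lemmas~\ref{lem:open}, \ref{lem:born}
and~\ref{lem:complete} give a run of price $\Pi\le(1+O(\sqrt\eps))\opt$ that
creates at most $k$ records.

Together with the tree that combines the components, this run has depth at most
$2H$ and at most $2nH$ nodes. At each node, rounding up to a budget either
multiplies by at most $1+\eps/H$ or adds at most $\eps L/(nH)$. So the run fits
in a final budget of at most
$\exp(2\eps)(\Pi+2\eps L)=(1+O(\sqrt\eps))\opt$, which is within the range of
budgets. By Lemma~\ref{lem:sound}, the output costs no more than this.

For the running time, a transition is described by $O(b^3)$ elements of
$\Gamma$ and $O(b^2)$ portals. Both $|\Gamma|$ and the number of budgets are
$(bH/\eps)^{O(1)}$. Each candidate part $R$ therefore takes time
\[
O(b|R|)+(bH/\eps)^{O(b^3)}=O(b|R|)+(\log n)^{(1/\eps)^{O(d^2)}},
\]
including the greedy choice of its portals. By Lemmas~\ref{lem:pre}
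and~\ref{lem:size}, the expected total is $n(\log n)^{(1/\eps)^{O(d^2)}}$. This
also covers the replay in Lemma~\ref{lem:sound}. We abort after $1/\eps$ times
this bound, which happens with probability at most $\eps$. Replacing $\eps$ by
a small constant times $\eps^2$ proves Theorem~\ref{thm:main}. \qed

\section{Other Applications of the Framework}

We now prove Theorem~\ref{thm:ext}. Fix an optimal solution, and let $V^*$ be
the set of points that it does not discard. Its clusters form an optimal
solution for $V^*$, with centers in $V$. Lemma~\ref{lem:opt},
Section~\ref{sec:bad} and Lemmas~\ref{lem:struct}--\ref{lem:born} only move
points between clusters and never use that every point of $V$ is clustered.
They therefore apply to $V^*$, with the decomposition still built on $V$ and
with the same additive errors in terms of $\opt$. Appendix~\ref{app} proves
Lemma~\ref{lem:pre} for both variants. It remains to change the leaves of the
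dynamic program.

\subsection{Prize-Collecting Clustering}

In Step 1, a leaf now chooses any vector $F\in\Gamma^{\calP_R}$. At each portal
$p$, it keeps the $F_p$ points with the largest penalties, or all points if
there are fewer. It discards the others and adds their penalties to the price.
After sorting, these sums can be looked up.

Lemma~\ref{lem:sound} is unaffected. In Lemma~\ref{lem:complete}, let $F_p$ be
the number of points of $V^*$ at $p$, rounded up to $\Gamma$. The choice
$\gamma_0=\xi$ allows this. At every portal of every leaf, the run then
discards no more points than the optimum and pays no more in penalties. The
rest of the analysis is unchanged.

\subsection{Clustering with Outliers}

We use the same leaves, with zero penalties. Each table entry is also indexed
by the exact number of points discarded at or below its part, which lies in
$\{0,\dots,z\}$. These numbers are added when children or components are
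combined, which multiplies the time by $(z+1)^2$. The run described above
discards at most $z$ points, and so does the output. This proves
Theorem~\ref{thm:ext}. \qed

\appendix
\section{Proofs for Section~\ref{sec:prelim}}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:pre}]
Har-Peled and Mendel~\cite{HM} construct, in expected time $2^{O(d)}n\log n$, a
graph on $V$ with $2^{O(d)}n$ edges whose shortest-path distances lie between
$\dist$ and $2\dist$. Let $G_x$ consist of its edges of length at most $x$.
Points at distance at most $x/2$ are connected in $G_x$, and every connected
component of $G_x$ has diameter at most $nx$.

Let $\pi(x)$ be the least penalty for discarding all but at most $k$ connected
components of $G_x$, or $\infty$ if the problem does not allow this. Without
penalties, $\pi(x)$ is $0$ or $\infty$. Let $\lambda=\min_{x\ge0}(x+\pi(x))$.
To compute it, insert the edges by increasing length, and maintain the sizes or
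total penalties of the connected components in a balanced search tree with
subtree sums.

Using the retained connected components as clusters shows that
$\opt\le n^3\lambda$. If $\lambda=0$, this solution is optimal and we stop.
Conversely, each point clustered by the optimum is within distance $\opt$ of
its center. So each optimal cluster lies, with its center, in one connected
component of $G_{2\opt}$. Hence $\pi(2\opt)\le\opt$ and $\lambda\le3\,\opt$. We
take $L=\lambda/3$ and the connected components of $G_{6n^3L}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:size}]
We work in one component. Fix a point $v$ and a level $i$, and let
$B=\beta(v,\Delta_i)$. A fresh candidate of level $i$ that contains $v$ is a
subset of $B$. It is also an intersection of random balls of levels $i'<i$ and
of complements of such balls, all of which contain $v$. A ball that does not
split $B$ has no effect on this intersection within $B$. So if $X$ of these
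random balls split $B$, there are at most $2^X$ such candidates.

A ball of level $i'<i$ can split $B$ only if its center is within $\Delta_{i'}$
of $v$. There are $2^{O(d)}$ such balls, and each splits $B$ with probability
at most $16\Delta_i/\Delta_{i'}$. Hence $\E[X]=2^{O(d)}$. Since $X$ is a sum of
independent indicators, $\E[2^X]\le\exp(\E[X])=2^{2^{O(d)}}$.

Every candidate descends from a fresh candidate of its own level, and each
fresh candidate has at most $2^m$ such descendants, itself included. Summing
over $v$ and over the $O(\log(n/\eps))$ levels proves the size bound.

We build the nets greedily, level by level. Each point stores the $2^{O(d)}$
points of $N_i$ within distance $\Delta_i$ of it. Each point added to $N_{i+1}$
registers with a point of $N_i$ within distance $\Delta_i/8$. All current
points of $N_{i+1}$ within distance $\Delta_{i+1}$ of $v$ are then registered
with points that $v$ stores. So a level takes time $2^{O(d)}n$.

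With this information, the children of a part $R$ and their lists take time
$2^{O(d)}|R|$. We store each part as a sorted sequence in a trie, so that
duplicates are recognized with a logarithmic overhead and each candidate is
expanded only once.
\end{proof}

\end{document}
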